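\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{convention}[thm]{Convention}

\newcommand{\cat}{\mathbf}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\Om}{\Omega^\bullet_{\T}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\tot}{Tot}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\can}{Can}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\colim}{colim}

\begin{document}

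\title[Criteria for homotopic descent]{Necessary and sufficient criteria\\ for homotopic descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the exact monads on a compactly generated, or more generally dualizable, stable $\infty$-category that satisfy homotopic descent. The criterion involves only finite stages of the cobar construction. In the compactly generated case it can be tested on a single object.

We deduce a homotopic version of the theorem of Olivier and Joyal--Tierney. For a morphism of commutative ring spectra, descent, effective descent, and purity of the unit of some partial totalization of the Amitsur complex are equivalent, and they characterize the covers in the canonical topology. In particular, the sufficient condition for descent due to Burklund and Mao--Mondal is necessary for such morphisms.

For noncommutative rings, even finite-dimensional algebras, we show that homotopic descent need not be effective. For countable rings, effectivity is not even a Borel condition. Without stability, neither is descent itself.
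\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Descent for modules along a homomorphism of commutative rings is completely understood. By a theorem of Olivier and of Joyal and Tierney (see \cite{mesablishvili}), descent holds if and only if effective descent holds, if and only if the homomorphism is pure. In this paper we prove the analogous theorem in stable homotopy theory and determine where the analogy ends.

Hess introduced homotopic descent for a monad $\T=(T,\mu,\eta)$ in \cite{hess}. Her main criterion \cite[Theorem 5.3]{hess} says that, under model-categorical hypotheses, $\T$ satisfies homotopic descent once it is restricted to the strictly $\T$-complete objects. Any such object $X$ is a retract of $TX$. She also raised the problem of deciding when descent is effective \cite[Remark 5.6]{hess}. The theory has since been put in homotopy-invariant form \cite{arone-ching, blumberg-riehl, riehl-verity, sulyma}, which is the form we use. Homotopic descent then means that every object $X$ is the totalization of its cobar construction $\Om X$, and the problem is to recognize when this happens.

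Successively weaker sufficient conditions are known in the stable case. Balmer treated faithful monads \cite{balmer}. Mathew, building on Bousfield's notion of nilpotence \cite{bousfield}, proved effective descent for descendable algebras \cite{mathew}, and Mann extended this to suitable filtered colimits of such algebras \cite{mann}. Descendability is not necessary, since Aoki and Zelich have found faithfully flat maps that are not descendable \cite{aoki, zelich}. The most general result that we know is the recent theorem of Mao and Mondal that \emph{weakly phantom descendable} functors between dualizable categories are comonadic \cite[Theorem 5.30]{mao-mondal}. They credit the case of phantom descendable ring maps to Burklund. They treat descent and effective descent as two levels of a hierarchy \cite[\S 5]{mao-mondal}. Our main contribution is in the converse direction.

After recalling the necessary background in section \ref{sec:completion}, we prove our criterion in section \ref{sec:descent} (Theorem \ref{thm:criterion}). An exact monad on a compactly generated stable $\infty$-category satisfies homotopic descent \emph{if and only if} for each compact generator $K$ there is an $N$ such that
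$$[K,X]\to [K,\tot_{N-1}\Om X]$$
is injective for every $X$. Equivalently, one explicit object is $\T$-complete. The monad need not preserve infinite coproducts, and the first criterion extends to all dualizable categories. Thus if the descent spectral sequences converge for all objects, then they have horizontal vanishing lines that are independent of the object (Corollary \ref{cor:ss}).

Section \ref{sec:groth} concerns Grothendieck descent along $\vp:B\to A$, where $A$ is an algebra over an $\mathbb E_2$-ring $B$. We show that descent, effective descent, and purity of $B\to \tot_{N-1}A^{\otimes\bullet+1}$ for some $N$ are equivalent (Theorem \ref{thm:groth}). For commutative ring spectra this identifies the covers in the canonical topology, and we also treat the connective case (Corollary \ref{cor:connective}). For ordinary commutative rings, the unbounded derived category satisfies effective descent along $\vp$ if and only if the single module $\bigoplus_{\N}\Hom(B,\QZ)$ is the totalization of its derived Amitsur complex. Descent implies effective descent for algebras in rigid monoidal categories and in $K(n)$-local spectra as well (Theorem \ref{thm:tensor}).

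In section \ref{sec:limits} we show that the natural strengthenings of these results are false. There are homomorphisms of noncommutative rings for which homotopic descent holds but is not effective, including one whose source has dimension four over a field (Example \ref{ex:finite}). Moreover, among the quotients of a fixed homomorphism of countable rings, descent is always an $F_\sigma$ condition, whereas effective descent can fail to be Borel (Theorem \ref{thm:borel}). No countable combination of finite-stage conditions can therefore characterize effectivity in general. We also show that dualizability cannot be dropped from Theorem \ref{thm:tensor}, nor stability from Theorem \ref{thm:criterion}.

The appendix contains three standard lemmas about limits.

\subsection{Perspectives}
\begin{itemize}
\item Our positive results concern stable $\infty$-categories and homotopy-coherent descent data, rather than the strict simplicial categories of descent data in \cite{hess}. Example \ref{ex:unstable} rules out a general unstable version, but leaves room for criteria in particular unstable categories, such as spaces.
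\item We do not treat codescent. The dual of our argument would require cocompact objects.
\item One can ask for descent of all presentable linear $\infty$-categories, rather than of modules. This is equivalent to descendability (see \cite[\S 3]{mathew} and \cite[\S 1]{aoki}), and so is strictly stronger than the conditions of Theorem \ref{thm:groth}.
\end{itemize}

\subsection{Notation and conventions}
\begin{itemize}
\item We use the language of \cite{lurie}. Limits and tensor products are derived unless we say otherwise. If $B$ is a ring or a ring spectrum, $\Mod_B$ is the stable $\infty$-category of right $B$-module spectra.
\item In a stable $\infty$-category, $\map(K,X)$ is the mapping spectrum, $[K,X]_*$ denotes its homotopy groups, and $[K,X]=[K,X]_0$. We set $\tot_{-1}=0$.
\item A morphism $u:K\to L$ is \emph{compact} if, for every morphism $f$ from $L$ to a filtered colimit, $fu$ factors through a term of the diagram. A \emph{dualizable} presentable stable $\infty$-category is generated under colimits by colimits of sequences of compact morphisms \cite[Theorem 2.39]{ramzi}. Compactly generated stable $\infty$-categories are dualizable.
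\item In a compactly generated stable $\infty$-category, a morphism is \emph{pure} (respectively, \emph{phantom}) if it induces an injection (respectively, zero) on $[K,-]$ for every compact $K$.
\end{itemize}

\section{Descent and derived completion}\label{sec:completion}

Here we recall the relationship between descent and completion, and the filtration of morphisms determined by a monad. Nothing in this section is new.

\subsection{Monads and descent data}

Let $\T=(T,\mu,\eta)$ be a monad on a presentable $\infty$-category $\cat C$, with free-forgetful adjunction $F:\cat C\rightleftarrows \cat C^\T:U$. The functor $U$ is conservative and creates limits. The \emph{cobar construction} on $X$ is the cosimplicial object $\Om X=T^{\bullet+1}X$, coaugmented by $X$. The coaugmented cosimplicial object $FX\to F\Om X$ is split, naturally in $X$.

\begin{defn}
Let $\mathcal D(\T)$ be the $\infty$-category of coalgebras over the comonad $FU$, and let $\can:\cat C\to\mathcal D(\T)$ be the canonical lift of $F$. The monad $\T$ satisfies \emph{homotopic descent} if $\can$ is fully faithful, and \emph{effective homotopic descent} if $\can$ is an equivalence. An object $X$ is \emph{$\T$-complete} if $X\to\tot\Om X$ is an equivalence.
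\end{defn}

Our use of the word ``complete'' is that of nilpotent completion, and differs from that of \cite{hess}.

\begin{thm}\label{thm:beck}
Let $\T$ be a monad on a presentable $\infty$-category.
\begin{enumerate}
\item The monad $\T$ satisfies homotopic descent if and only if every object is $\T$-complete \cite{riehl-verity, sulyma}. In this case $F$ is conservative.
\item It satisfies effective homotopic descent if and only if $F$ is conservative and preserves the totalization of every cosimplicial object $Y^\bullet$ such that $FY^\bullet$ is split \cite[Theorem 4.7.3.5]{lurie}.
\end{enumerate}
\end{thm}

\subsection{The Adams filtration}

\begin{convention}
From now on, except in Example \ref{ex:unstable}, $\cat C$ is a presentable stable $\infty$-category and $T$ is exact. Then $\cat C^\T$ is stable, and $F$ and $U$ are exact.
\end{convention}

For $n\geq 0$, put
$$J_nX=\fib(X\to\tot_{n-1}\Om X).$$
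The $J_n$ form a tower of exact functors, $J_0X=X$, and $X$ is $\T$-complete if and only if $\lim_nJ_nX=0$.

\begin{defn}
A morphism $f:K\to X$ is \emph{$\T$-null} if $Ff=0$. It has \emph{filtration $\geq n$} if it lifts to $J_nX$, i.e., if it becomes null in $\tot_{n-1}\Om X$.
\end{defn}

The following description is standard (cf.\ \cite{christensen}).

\begin{lem}\label{lem:filtration}
For $n\geq1$, a morphism has filtration $\geq n$ if and only if it is a composite of $n$ $\T$-null morphisms. Each $J_{i+1}X\to J_iX$ is $\T$-null.
\end{lem}

\begin{proof}
Lemma \ref{lem:split}, applied to $FX\to F\Om X$, gives the second assertion and hence the ``only if'' part of the first.

By adjunction, a $\T$-null morphism followed by a morphism to a retract of an object $UM$ is null. The fiber of $\tot_i\Om X\to\tot_{i-1}\Om X$ is a retract of $\Sigma^{-i}T^{i+1}X$. By induction on $n$, a composite of $n$ $\T$-null morphisms followed by any morphism to $\tot_{n-1}\Om X$ is therefore null.
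\end{proof}

In particular, the morphisms of filtration $\geq n$ form a two-sided ideal that is stable under suspension and desuspension.

\section{Homotopic descent and the descent spectral sequence}\label{sec:descent}

In this section we characterize homotopic descent and draw a consequence for the descent spectral sequence. We then develop the tools used later to prove or disprove effectivity.

\subsection{The criterion}

\begin{defn}
Let $N\geq1$. A morphism $u:K\to L$ is \emph{$N$-bounded} if $fu=0$ for every object $X$ and every $f:L\to X$ of filtration $\geq N$. An object is \emph{$N$-bounded} if its identity is. We say \emph{bounded} for $N$-bounded for some $N$.
\end{defn}

Thus $K$ is $N$-bounded if and only if $[K,X]\to[K,\tot_{N-1}\Om X]$ is injective for all $X$. Equivalently, every morphism of filtration $\geq N$ induces zero on $[K,-]_*$.

\begin{thm}\label{thm:criterion}
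Let $\T$ be an exact monad on a dualizable stable $\infty$-category $\cat C$. The following are equivalent.
\begin{enumerate}
\item The monad $\T$ satisfies homotopic descent.
\item Every compact morphism is bounded.
\end{enumerate}
Suppose that $\cat C$ has a set $\mathcal G$ of compact generators. Let $E$ be the object, given by Brown representability, such that
$$[X,E]\cong\prod_{K\in\mathcal G}\Hom([K,X],\QZ)$$
naturally in $X$. Then (1) and (2) are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item Every $K\in\mathcal G$ is bounded.
\item The object $\bigoplus_{\N}E$ is $\T$-complete.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:compare}
The earlier sufficient conditions are uniform versions of (2). If every $X$ is a retract of $TX$, as in Hess's faithfully flat descent \cite[Corollary 5.4]{hess}, then all objects are $1$-bounded. Descendability says that one $N$ bounds all objects. In the compactly generated case, weak phantom descendability says that $T$ preserves colimits and that one $N$ bounds all compact objects. In general $N$ must be allowed to vary, as follows from Proposition \ref{prop:uniform} and Example \ref{ex:finite}.
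\end{rmk}

The theorem rests on the following uniform boundedness principle. Passing to a countable direct sum in order to extract information from the vanishing of $\lim^1$ is an idea that we take from Emmanouil's characterization of Mittag-Leffler towers \cite{emmanouil}.

\begin{prop}\label{prop:ubp}
Let $u:K\to L$ be compact, and for each $n\geq0$ let $f_n:L\to X_n$ have filtration $\geq n$. If $X=\bigoplus_nX_n$ is $\T$-complete, then $f_nu=0$ for all but finitely many $n$.
\end{prop}

\begin{proof}
For any object $Y$, consider the endomorphism
$$\delta_Y:\prod_{n\geq0}[L,J_nY]\to\prod_{n\geq0}[L,J_nY],\qquad (h_n)_n\mapsto(h_n-jh_{n+1})_n,$$
where $j$ denotes the transition maps. It is natural in $Y$. It is induced by an endomorphism of $\prod_nJ_nY$ with fiber $\lim_nJ_nY$, so it is bijective when $Y$ is $\T$-complete. This applies to $X$ and to its retracts $X_m$.

Let $i_m:X_m\to X$ and $p_m:X\to X_m$ be the inclusions and projections. Choose lifts $g_n:L\to J_nX_n$ of $f_n$, and let $h=(h_n)_n$ be the solution of
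$$\delta_X(h)=\big(J_n(i_n)g_n\big)_n.$$
Fix $m$. By naturality, $\delta_{X_m}$ sends $(J_n(p_m)h_n)_n$ to the sequence whose $m$th term is $g_m$ and whose other terms are zero. It sends
$$(j^mg_m,\dots,jg_m,g_m,0,0,\dots)$$
to the same sequence. Since $\delta_{X_m}$ is injective, comparison of the terms of index $0$ gives
$$p_mh_0=j^mg_m=f_m.$$
As $u$ is compact, $h_0u:K\to X$ factors through a finite subsum. Hence $f_mu=p_mh_0u=0$ for all large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(1)$\Rightarrow$(2). If a compact morphism $u$ is not bounded, then for each $n$ there is an $f_n$ of filtration $\geq n$ with $f_nu\neq0$. Since every object is $\T$-complete, this contradicts Proposition \ref{prop:ubp}.

(2)$\Rightarrow$(1). Let $K$ be the colimit of a sequence of compact morphisms $u_i:K_i\to K_{i+1}$, where $u_i$ is $N_i$-bounded. Put $n_i=N_0+\dots+N_{i-1}$. By cofinality,
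$$\map(K,\lim\nolimits_nJ_nX)\simeq\lim\nolimits_i\map(K_i,J_{n_i}X)$$
for every $X$. The morphism $J_{n_{i+1}}X\to J_{n_i}X$ has filtration $\geq N_i$, so the transition maps on the right vanish on homotopy groups. The limit is therefore zero. Since the objects $K$ generate $\cat C$, we have $\lim_nJ_nX=0$.

The same argument with constant sequences proves (3)$\Rightarrow$(1), and (1)$\Rightarrow$(4) follows from Theorem \ref{thm:beck}.

(4)$\Rightarrow$(3). Let $K\in\mathcal G$, and let $f:K\to X$ be nonzero. Choose a character $\chi$ of $[K,X]$ with $\chi(f)\neq0$. Let $g:X\to E$ correspond to the family that is $\chi$ at $K$ and zero elsewhere. The component of $gf$ at $K$ takes the value $\chi(f)$ on the identity, so $gf\neq0$. Hence, if $K$ is not bounded, there are nonzero morphisms $K\to E$ of filtration $\geq n$ for every $n$. This contradicts Proposition \ref{prop:ubp}, applied to the identity of $K$.
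\end{proof}

\subsection{The descent spectral sequence}

Let $E_r^{s,t}(K,X)$ be the spectral sequence of the cosimplicial spectrum $\map(K,\Om X)$.

\begin{cor}\label{cor:ss}
If $\T$ satisfies homotopic descent and $K$ is compact, then there is an $N$ such that $E_{N+1}^{s,t}(K,X)=0$ for all $s\geq N$, all $t$ and all $X$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:ubp}, $K$ is $N$-bounded for some $N$. Use the exact couple of the tower $J_sX$. If $x\in E_1^{s,*}$ survives to $E_{N+1}$, its boundary in $[K,J_{s+1}X]_*$ lifts to $[K,J_{s+N+1}X]_*$ and is therefore zero. So $x$ comes from an element of $[K,J_sX]_*$. If $s\geq N$, that element dies in $[K,J_{s-N}X]_*$, which means that $x$ is zero in $E_{N+1}$.
\end{proof}

\subsection{Effective homotopic descent}

Let $Y^\bullet$ be a cosimplicial object of $\cat C$ such that $FY^\bullet$ is split. We define its \emph{tails} and its \emph{defect} by
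$$Q_n=\fib(\tot Y^\bullet\to\tot_{n-1}Y^\bullet),\qquad V=\fib(F\tot Y^\bullet\to\tot FY^\bullet).$$
By Theorem \ref{thm:beck}, if $\T$ satisfies homotopic descent, then descent is effective if and only if every defect is zero.

\begin{lem}\label{lem:tails}
With this notation, the following hold.
\begin{enumerate}
\item There is a fiber sequence of towers $V\to FQ_n\to W_n$, where $V$ is constant and the transition maps of $W_n$ are null. In particular, $UV\simeq\lim_nTQ_n$. The morphism $V\to FQ_n$ has a retraction for $n\geq1$.
\item If $K$ is $N$-bounded, then $[K,Q_{n+4N}]_*\to[K,Q_n]_*$ is zero for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $W_n=\fib(\tot FY^\bullet\to\tot_{n-1}FY^\bullet)$. Its transition maps are null by Lemma \ref{lem:split}. Since $F$ commutes with $\tot_{n-1}$, the composite $F\tot Y^\bullet\to\tot FY^\bullet\to\tot_{n-1}FY^\bullet$ yields the fiber sequence. For $n\geq1$, the connecting morphism $W_n\to\Sigma V$ factors through $W_n\to W_{n-1}$, so it is null.

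(2) For $m\geq n$, let $Q_{m,n}=\fib(\tot_{m-1}Y^\bullet\to\tot_{n-1}Y^\bullet)$, so that $Q_n\simeq\lim_mQ_{m,n}$. There are fiber sequences
$$W_n\to FQ_{m,n}\to\Sigma W_m,$$
natural in $(m,n)$. The morphism from the sequence for $(m+1,n+1)$ to that for $(m,n)$ is null on the outer terms. A composite of two such morphisms is therefore null on the middle term, i.e., $Q_{m+2,n+2}\to Q_{m,n}$ is $\T$-null. By Lemma \ref{lem:filtration}, $Q_{m+2N,n+2N}\to Q_{m,n}$ induces zero on $[K,-]_*$. We conclude by applying Lemma \ref{lem:milnor} to
$$\map(K,Q_{m,n+4N})\to\map(K,Q_{m,n+2N})\to\map(K,Q_{m,n}),$$
regarded as morphisms of towers indexed by $m\geq n+4N$.
\end{proof}

For $\kappa=\aleph_0$, the next proposition is the compactly generated case of the theorem of Burklund and Mao--Mondal \cite[Theorem 5.30]{mao-mondal}.

\begin{prop}\label{prop:uniform}
Let $\kappa$ be a regular cardinal such that $\cat C$ is $\kappa$-compactly generated and $T$ preserves $\kappa$-filtered colimits. If there is an $N$ such that all $\kappa$-compact objects are $N$-bounded, then $\T$ satisfies effective homotopic descent.
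\end{prop}

\begin{proof}
Let $K$ be $\kappa$-compact. Each tower $[K,J_nX]_*$ is pro-zero, so every $X$ is $\T$-complete. Now let $Q_n$ be a tower of tails. Any morphism $K\to TQ_{n+4N}$ factors through $Tg$ for some $g:P\to Q_{n+4N}$ with $P$ $\kappa$-compact. By Lemma \ref{lem:tails}(2), $g$ becomes null in $Q_n$. Hence $[K,TQ_n]_*$ is pro-zero, and $UV\simeq\lim_nTQ_n=0$.
\end{proof}

To disprove effectivity we use the following obstruction.

\begin{lem}\label{lem:obstruction}
Let $Q_n$ be any tower in $\cat C$ with limit zero. Suppose that there is a morphism of towers $V\to FQ_n$, where $V$ is constant and nonzero, whose cofiber has null transition maps. Then $\T$ does not satisfy effective homotopic descent.
\end{lem}

\begin{proof}
We may assume that $\T$ satisfies homotopic descent. Put $Y^\bullet=\lim_n\Om Q_n$, so that $\tot Y^\bullet\simeq\lim_nQ_n=0$. For every exact functor $H$ from $\cat C^\T$ to $\cat C$ or $\cat C^\T$, we have $HV\simeq\lim_nHFQ_n$. Taking $H=T^iU$ and $H=FT^iU$ shows that $FY^\bullet\to\lim_nF\Om Q_n$ is an equivalence. Since the splitting of $FQ_n\to F\Om Q_n$ is natural, $FY^\bullet$ is split, with totalization $\lim_nFQ_n\simeq V\neq0$. So $F$ does not preserve $\tot Y^\bullet$.
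\end{proof}

\section{Homotopic Grothendieck descent}\label{sec:groth}

We now specialize to monads given by tensoring with an algebra. Duality spreads a bound from one object to many others, and this forces descent to be effective.

\subsection{Ring spectra}

Let $B$ be an $\mathbb E_2$-ring, for example a commutative ring spectrum. Then $\Mod_B$ is monoidal under $\otimes=\otimes_B$, and its compact objects have duals on both sides. Let $A$ be an associative algebra in $\Mod_B$, with unit $\vp:B\to A$, and let $\T_\vp$ be the monad $-\otimes A$. When $\vp$ is a morphism of $\mathbb E_\infty$-rings, $\mathcal D(\T_\vp)\simeq\tot\Mod_{A^{\otimes\bullet+1}}$ by \cite[Lemma D.3.5.7]{sag}.

A \emph{$B$-linear} $\infty$-category is a presentable stable $\infty$-category with a right action of $\Mod_B$ that preserves colimits in each variable. Let $I_B$ be the $B$-module that represents $X\mapsto\Hom(\pi_0X,\QZ)$. If $B$ is discrete, then $I_B$ is the discrete module $\Hom(B,\QZ)$.

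\begin{thm}\label{thm:groth}
The following are equivalent.
\begin{enumerate}
\item The monad $\T_\vp$ satisfies homotopic descent.
\item The monad $\T_\vp$ satisfies effective homotopic descent.
\item The module $\bigoplus_\N I_B$ is $\T_\vp$-complete.
\item For some $N\geq 1$, the morphism $B\to\tot_{N-1}A^{\otimes\bullet+1}$ is pure in $\Mod_B$.
\item For every $d\in\N$, the monad $-\otimes A$ satisfies effective homotopic descent on every $\aleph_d$-compactly generated $B$-linear $\infty$-category.
\end{enumerate}
If $\vp$ is a morphism of $\mathbb E_\infty$-rings, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{5}
\item The morphism $\vp$ is a cover in the canonical topology: for every $\mathbb E_\infty$-$B$-algebra $B'$, the map $B'\to\tot(B'\otimes A^{\otimes\bullet+1})$ is an equivalence.
\end{enumerate}
\end{thm}

For $\mathbb E_\infty$-rings, the implication (4)$\Rightarrow$(2) is the result of Burklund and Mao--Mondal. The passage to uncountable cardinals in (5) uses ideas from \cite[Proposition 3.32]{mathew}, \cite[Lemma 11.22]{bhatt-scholze} and \cite{mann}.

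\begin{proof}
The equivalence of (1) and (3) is Theorem \ref{thm:criterion} with $\mathcal G=\{B\}$. The implications (5)$\Rightarrow$(2)$\Rightarrow$(1) are clear.

(1)$\Rightarrow$(4). By Theorem \ref{thm:criterion}, $B$ is $N$-bounded for some $N$. Let $K$ be compact, and let $K^\vee$ be the dual for which $[K,Y]\cong[B,K^\vee\otimes Y]$ naturally in $Y$. Since
$$K^\vee\otimes\tot_{N-1}A^{\otimes\bullet+1}\simeq\tot_{N-1}(K^\vee\otimes A^{\otimes\bullet+1}),$$
a morphism $K\to B$ of filtration $\geq N$ corresponds to a morphism $B\to K^\vee$ of filtration $\geq N$. It is therefore null.

(4)$\Rightarrow$(5). In any $B$-linear $\infty$-category $\cat M$ we have $J_nX\simeq X\otimes J_nB$. We first note the following, for $\kappa$ regular.
\begin{quote}
$(*)$ If $J_nB\to B$ induces zero on $[P,-]$ for all $\kappa$-compact $B$-modules $P$, then every $\kappa$-compact object $K$ of $\cat M$ is $n$-bounded.
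\end{quote}
Indeed, $J_nB$ is a $\kappa$-filtered colimit of such modules $P$. Any morphism $K\to X\otimes J_nB$ thus factors through some $X\otimes P$, and $X\otimes P\to X$ is null.

Condition (4) says that $J_NB\to B$ is phantom. By $(*)$ with $\cat M=\Mod_B$ and $\kappa=\aleph_0$, every morphism of $B$-modules of filtration $\geq N$ is phantom. Hence $J_{(d+1)N}B\to B$ is a composite of $d+1$ phantom morphisms. By Lemma \ref{lem:goblot}, the hypothesis of $(*)$ holds with $\kappa=\aleph_d$ and $n=(d+1)N$. Proposition \ref{prop:uniform} now gives (5).

Finally, (6) says that the underlying module of every $B'$ is $\T_\vp$-complete. This is equivalent to (1), since every module is a retract of the free $\mathbb E_\infty$-algebra that it generates.
\end{proof}

Under a size restriction we obtain a converse to Mathew's descent theorem. Recall that $\vp$ is \emph{descendable} if $J_nB\to B$ is null for some $n$.

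\begin{cor}\label{cor:descendable}
Let $\vp:B\to A$ be a morphism of $\mathbb E_\infty$-rings. Suppose that, for some $d\in\N$, either $A$ is an $\aleph_d$-compact $B$-module or $\pi_*B$ has cardinality at most $\aleph_d$. Then $\vp$ is descendable if and only if $\bigoplus_\N I_B$ is $\T_\vp$-complete.
\end{cor}

\begin{proof}
Descendability implies condition (4) of Theorem \ref{thm:groth}. Conversely, if (4) holds, we have seen that $J_{rN}B\to B$ is a composite of $r$ phantom morphisms. In the first case $J_{rN}B$ is $\aleph_d$-compact, and we apply Lemma \ref{lem:goblot} with $r=d+1$. In the second case every composite of $d+2$ phantom morphisms in $\Mod_B$ is null \cite[proof of Proposition 3.32]{mathew}.
\end{proof}

The size restriction is optimal, since there is a nondescendable faithfully flat map between rings of cardinality $\aleph_\omega$ \cite{aoki}.

We can also describe the covers in the canonical topology on connective rings. The implication (3)$\Rightarrow$(1) below should be compared with \cite[Corollary 5.37]{mao-mondal}.

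\begin{cor}\label{cor:connective}
For a morphism $\vp:B\to A$ of connective $\mathbb E_\infty$-rings, the following are equivalent.
\begin{enumerate}
\item For every connective $\mathbb E_\infty$-$B$-algebra $B'$, the map $B'\to\tot(B'\otimes A^{\otimes\bullet+1})$ is an equivalence.
\item The discrete module $\bigoplus_\N\Hom(\pi_0B,\QZ)$ is $\T_\vp$-complete.
\item The monad of $\vp_0:\pi_0B\to(\pi_0B)\otimes_BA$ satisfies effective homotopic descent.
\end{enumerate}
\end{cor}

\begin{proof}
A $\pi_0B$-module has the same cobar construction for $\vp$ as for $\vp_0$, so (2) and (3) are equivalent by Theorem \ref{thm:groth}. Using free algebras again, (1) holds if and only if all connective modules are $\T_\vp$-complete. This implies (2).

If (3) holds, then all discrete $B$-modules are $\T_\vp$-complete, and hence so are all modules with finitely many nonzero homotopy groups. For connective $X$ and $i\geq0$, we have $X\otimes A^{\otimes i}\simeq\lim_m(\tau_{\leq m}X\otimes A^{\otimes i})$ by connectivity. Exchanging limits shows that $X$ is $\T_\vp$-complete.
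\end{proof}

\subsection{Other monoidal categories}

Let $\cat C$ be presentably symmetric monoidal and stable. A morphism $u:K\to L$ is of \emph{trace class} if $u=(e\otimes L)(K\otimes t)$ for some $t:\mathbf 1\to D\otimes L$ and $e:K\otimes D\to\mathbf 1$. We use three properties of \emph{rigid} categories \cite{efimov, ramzi-rigid}: the unit is compact, the category is $\aleph_1$-compactly generated, and every $\aleph_1$-compact object is the colimit of a sequence of trace-class morphisms.

\begin{thm}\label{thm:tensor}
Suppose that $\cat C$ is generated by objects that are both compact and dualizable, or that $\cat C$ is rigid. For any associative algebra $A$ in $\cat C$, if $-\otimes A$ satisfies homotopic descent, then it satisfies effective homotopic descent.
\end{thm}

In the first case the unit need not be compact, so the theorem applies to $K(n)$-local and $T(n)$-local spectra.

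\begin{proof}
Every functor $D\otimes-$ commutes with the $J_n$, and so preserves filtration $\geq N$.

In the first case, all compact objects are dualizable. Write $A$ as a filtered colimit of compact objects $D_\alpha$. Let $K$ be compact. By Theorem \ref{thm:criterion} it is $N$-bounded for some $N$, and by adjunction every $K\otimes D_\alpha^\vee$ is $N$-bounded with the same $N$. If $Q_n$ is a tower of tails, then
$$[K,Q_n\otimes A]_*\cong\colim_\alpha[K\otimes D_\alpha^\vee,Q_n]_*.$$
This tower is pro-zero by Lemma \ref{lem:tails}(2). Hence $\lim_n(Q_n\otimes A)=0$, and the defect vanishes.

In the second case, $\mathbf 1$ is $N$-bounded for some $N$ by Proposition \ref{prop:ubp}. Let $u$ be of trace class, with $e$ and $t$ as above, and let $f:L\to X$ have filtration $\geq N$. Then $(D\otimes f)t=0$, whence $fu=0$. Now let $K=\colim_iK_i$ along trace-class morphisms. By what we have just shown, a morphism $X\to X'$ of filtration $\geq N$ induces zero from $[K_{i+1},X]_*$ to $[K_i,X']_*$. By Lemmas \ref{lem:filtration} and \ref{lem:milnor}, $K$ is $2N$-bounded. Proposition \ref{prop:uniform} applies with $\kappa=\aleph_1$.
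\end{proof}

\section{The limits of the theory}\label{sec:limits}

In view of the previous section, one might hope that homotopic descent is always effective, or at least that effectivity has a criterion like that of Theorem \ref{thm:criterion}. We show here that both hopes fail for ordinary associative rings. We then test the hypotheses of dualizability and stability.

Throughout, $k$ is a field. For a ring homomorphism $\vp:B\to A$, we write $\T_\vp$ for the monad $-\otimes_BA$ on $\Mod_B$. Let $\mathcal Q\subset2^\N$ be the set of binary sequences with finitely many ones. We use the following theorem of Hurewicz \cite[\S\S 27.B, 33.B]{kechris}: in the space of closed subsets of $2^\N$ with the Vietoris topology, the set of those contained in $\mathcal Q$ is not Borel.

\subsection{Noncommutative rings}

We give the set of two-sided ideals of a countable ring $A$ its topology as a closed subspace of $2^A$.

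\begin{thm}\label{thm:borel}
For a homomorphism $B\to A$ of countable rings and a two-sided ideal $\mathfrak a$ of $A$, let $\T_{\mathfrak a}$ be the monad associated to $B\to A/\mathfrak a$.
\begin{enumerate}
\item The ideals $\mathfrak a$ for which $\T_{\mathfrak a}$ satisfies homotopic descent always form an $F_\sigma$ set.
\item There is a homomorphism $B\to A$ such that the ideals $\mathfrak a$ for which $\T_{\mathfrak a}$ satisfies effective homotopic descent do not form a Borel set.
\end{enumerate}
\end{thm}

We deduce (2) from the computation of a family of examples. Let $S$ be a profinite set, $\sigma$ a homeomorphism of $S$, and $Z\subset S$ a closed subset. Write $C(S)$ for the ring of locally constant functions $S\to k$, and put
$$B=C(S)\oplus\ve C(S),\qquad\text{where } \ve^2=0\text{ and }f\ve=\ve(f\circ\sigma).$$
The ring $B$ is free of rank two over $C(S)$ on either side. Its left action on itself, as a right $C(S)$-module, and the quotient map $B\to C(S)\to C(Z)$ define a homomorphism
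$$\vp_Z:B\to A_Z=M_2(C(S))\times C(Z).$$

\begin{prop}\label{prop:dynamics}
The monad $\T_{\vp_Z}$ satisfies homotopic descent. It satisfies effective homotopic descent if and only if for every $z\in Z$ there is an $m\geq1$ with $\sigma^mz\in Z$.
\end{prop}

\begin{proof}
Evaluating a matrix at $1\in B$ gives a retraction of $\vp_Z$ as a map of left $B$-modules. Thus $\pi_*X\to\pi_*(X\otimes_BA_Z)$ is injective for all $X$. So $B$ is $1$-bounded, and descent holds by Theorem \ref{thm:criterion}.

By Morita equivalence, we may identify $F$ with
$$\Mod_B\to\Mod_{C(S)}\times\Mod_{C(Z)},\qquad X\mapsto\big(X,\;X\otimes_BC(Z)\big).$$
For $s\in S$, let $k_s$ be the field $k$, on which functions act by evaluation at $s$ and $\ve$ acts by zero. It is the localization of $C(S)$ at $s$, and so is flat over $C(S)$. There are exact sequences
\begin{align}
0\to k_s\to k_{\sigma s}\otimes_{C(S)}B\to k_{\sigma s}\to0&\quad\text{of right $B$-modules},\label{eq:right}\\
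0\to k_{\sigma s}\to B\otimes_{C(S)}k_s\to k_s\to0&\quad\text{of left $B$-modules}.\label{eq:left}
\end{align}

Suppose first that $z\in Z$ and $\sigma^mz\notin Z$ for all $m\geq1$. The connecting morphisms of \eqref{eq:right} make $Q_n=\Sigma^{-n}k_{\sigma^nz}$ into a tower, whose limit is zero for degree reasons. Its transition maps are null over $C(S)$, because \eqref{eq:right} splits over $C(S)$. The fiber of $Q_{n+1}\otimes_BC(Z)\to Q_n\otimes_BC(Z)$ is a shift of $k_{\sigma^{n+1}z}\otimes_{C(S)}C(Z)$, which is zero. The tower $Q_n\otimes_BC(Z)$ is therefore constant, and $\pi_0(Q_0\otimes_BC(Z))=k$. By Lemma \ref{lem:obstruction}, with $V=(0,Q_0\otimes_BC(Z))$, descent is not effective.

Suppose now that every point of $Z$ returns to $Z$, and hence returns infinitely often. Let $Q_n$ be a tower of tails, with defect $V=(V',V'')$. By Lemma \ref{lem:tails}, the tower $\pi_*Q_n$ is pro-zero and $V'\simeq\lim_nQ_n=0$. For $s\in S$, put
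$$G_n(s)=\pi_*(Q_n\otimes_Bk_s),\qquad G(s)=\lim\nolimits_nG_n(s).$$
For $z\in Z$, apply $-\otimes_{C(Z)}k_z$ to the second component of the fiber sequence in Lemma \ref{lem:tails}(1). This gives
\begin{equation}\label{eq:inject}
G(z)\cong(\pi_*V'')\otimes_{C(Z)}k_z,\quad\text{and}\quad G(z)\to G_1(z)\text{ is injective}.
\end{equation}

Let $\partial:k_s\to\Sigma k_{\sigma s}$ be the connecting morphism of \eqref{eq:left}. The fiber of $Q_n\otimes_B\partial$ has homotopy groups $(\pi_*Q_n)\otimes_{C(S)}k_s$, which form a pro-zero tower. So $\partial$ induces an isomorphism $G(s)\cong G(\sigma s)$ of degree $-1$ for every $s\in S$.

Let $z\in Z$ and $v\in G(z)$, with image $v_1\in G_1(z)$. The colimit of
$$k_z\xrightarrow{\partial}\Sigma k_{\sigma z}\xrightarrow{\partial}\Sigma^2k_{\sigma^2z}\to\cdots$$
is zero for degree reasons, so $\partial^mv_1=0$ for all large $m$. Choose such an $m$ with $\sigma^mz\in Z$. By \eqref{eq:inject} at $\sigma^mz$, we have $\partial^mv=0$, and hence $v=0$. All localizations of $\pi_*V''$ thus vanish. So $V=0$, and descent is effective.
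\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
(1) Fix $N$, a module $X$ and a nonzero $x\in\pi_0X$. The functor $\mathfrak a\mapsto\pi_0\tot_{N-1}\Omega^\bullet_{\T_{\mathfrak a}}X$ preserves filtered colimits. If $x$ dies in this group for $\mathfrak a$, it therefore dies for a finitely generated subideal, and so for every ideal containing that subideal. The set of $\mathfrak a$ for which $x$ does not die is thus closed. Intersecting over all $X$ and $x$, the set of $\mathfrak a$ for which $B$ is $N$-bounded is closed. By Theorem \ref{thm:criterion}, the union of these sets over $N$ is the set in (1).

(2) Take $k=\mathbb F_2$ and $S=\prod_{j\in\N}(\mathbb Z/2^j\sqcup\{*\})$. Let $\sigma$ act on each factor by fixing $*$ and adding $1$ in $\mathbb Z/2^j$. Embed $2^\N$ in $S$ by sending the digit zero to $*$ and the digit one to the class of $0$.

A point of $\mathcal Q$ is periodic under $\sigma$. A point of $2^\N\setminus\mathcal Q$ never returns to $2^\N$, since a return time would be divisible by infinitely many powers of $2$. For closed $Z\subset2^\N$, Proposition \ref{prop:dynamics} thus shows that descent along $\vp_Z$ is effective if and only if $Z\subset\mathcal Q$.

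The rings $B$ and $A=A_S$ are countable, and $A_Z=A/\mathfrak a_Z$, where $\mathfrak a_Z=\{(0,f):f|_Z=0\}$. The map $Z\mapsto\mathfrak a_Z$ is continuous, because the zero set of each $f$ is open and closed. Hurewicz's theorem completes the proof.
\end{proof}

Effectivity can also fail for finite-dimensional algebras. The algebra $B$ and the module $M$ below are due to Schulz \cite{schulz}.

\begin{ex}\label{ex:finite}
Suppose that $q\in k^\times$ is not a root of unity. Let
$$B=k\langle x,y\rangle/(x^2,\;y^2,\;yx+qxy),\qquad w_i=x+q^iy,\qquad M=B/Bw_0.$$
Then $B$ has basis $1,x,y,xy$, and $M$ has basis $1,y$. The left actions on $B$ and $M$ give a homomorphism
$$\vp:B\to\End_k(B)\times\End_k(M)\cong M_4(k)\times M_2(k).$$
It splits as a map of left $B$-modules, so $\T_\vp$ satisfies homotopic descent as before. By Morita equivalence, $FX=(X,X\otimes_BM)$ in $\Mod_k\times\Mod_k$.

Let $P$ be the complex of right modules with $P_i=B$ for all $i\in\mathbb Z$, in which $P_{i+1}\to P_i$ is left multiplication by $w_i$. We have $w_iw_{i+1}=0$, and each differential has rank two over $k$, so $P$ is exact. The quotient $Q_n=P/P_{\leq-n-2}$ is a bounded-below complex of free modules, with homology only in degree $-n-1$. Thus $\lim_nQ_n=0$, and the transition maps are null over $k$.

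Let $V''$ be the termwise tensor product $P\otimes_BM$. In $M$ we have $w_i\cdot1=(q^i-1)y$ and $w_i\cdot y=0$. So $w_i$ acts with rank one, except that $w_0$ acts by zero. It follows that $V''$ has homology $k$ in degrees $0$ and $1$, and that the kernel of $V''\to Q_n\otimes_BM$ has homology only in degree $-n-2$. The transition maps between these kernels are null, since $k$ is a field. By Lemma \ref{lem:obstruction}, with $V=(0,V'')$, descent along $\vp$ is not effective.
\end{ex}

\subsection{Dualizability and stability}

For a commutative algebra in a compactly generated symmetric monoidal category, descent need not be effective if the compact objects are not dualizable.

\begin{ex}\label{ex:nonrigid}
Let $R=k[\tau]$, with $\tau$ of weight $2$, and write $X(j)$ for $X$ with its weights raised by $j$. In the derived $\infty$-category of $\N$-graded $R$-modules, let $\cat C$ be the localizing subcategory generated by the compact objects $R(2j)$ and $k(2j+1)$, for $j\geq0$. It is closed under $\otimes_R$ and contains the commutative algebra $k$. Let $T=-\otimes_Rk$.

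A $\T$-null morphism into $X$ factors through $\tau:X(2)\to X$. A morphism of filtration $\geq n$ therefore factors through $X(2n)$, which is concentrated in weights $\geq2n$. Each generator is thus bounded, and $\T$ satisfies homotopic descent.

Let $Q_n=(R/\tau^{n+1})(1)$. Its limit among all graded modules is $R(1)$. The mapping spectrum from each generator of $\cat C$ to $R(1)$ is zero, so the limit in $\cat C$ is zero. The morphism $k(1)=R(1)\otimes_Rk\to Q_n\otimes_Rk$ has cofiber $\Sigma k(2n+3)$, and the transition maps between these graded $k$-modules are null for reasons of weight. By Lemma \ref{lem:obstruction}, descent is not effective.
\end{ex}

Without stability, homotopic descent implies no uniform bound and is not a Borel condition.

\begin{ex}\label{ex:unstable}
Let $\mathcal P$ be the poset of finite and infinite binary sequences, ordered by extension, with a top element $\top$ adjoined. It is a complete lattice, generated by its compact elements, which are the finite sequences and $\top$. Let $R=k[x_0,x_1,\dots]/(x_0^2,x_1^2,\dots)$. Let $\cat C\subset\mathcal P\times\Mod_R$ be the full subcategory of pairs $(p,X)$ such that $X=0$ if $p=\top$. It is reflective and closed under filtered colimits, so it is compactly generated.

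For a sequence $p$, put $A_p=R/(x_i:p_i=1)$. If $p$ has finitely many ones, then $R\to A_p$ is a quotient by a nilpotent ideal, so it is descendable \cite[\S 3]{mathew}. In general, multiplication by $x_i$ on $R$ is null after tensoring with $A_p$ whenever $p_i=1$. A product of $n$ distinct such variables is therefore a nonzero morphism $R\to R$ of filtration $\geq n$. By Theorem \ref{thm:criterion}, descent holds along $R\to A_p$ if and only if $p$ has finitely many ones.

Let $Z\subset2^\N$ be closed and nonempty. Let $p_Z$ be the longest initial segment of $p$, possibly infinite, that is an initial segment of a point of $Z$. The assignment $p\mapsto A_{p_Z}$, $\top\mapsto0$ is a diagram of commutative $R$-algebras on $\mathcal P$. It defines a monad $\T_Z$ on $\cat C$ with
$$T_Z(p,X)=(p,X\otimes_RA_{p_Z}).$$
This monad preserves filtered colimits, and its value on each compact object is locally constant in $Z$. Totalizations of cobar constructions are computed in the second coordinate. By Theorem \ref{thm:beck}, $\T_Z$ satisfies homotopic descent if and only if $Z\subset\mathcal Q$, which is not a Borel condition.

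In particular, let $Z$ consist of the sequences $0^n1^n000\cdots$ for $n\geq0$. Then $\T_Z$ satisfies homotopic descent. Nevertheless, for every $n\geq 1$ there are two nonhomotopic morphisms out of the compact object $(\emptyset,R)$, given by $0$ and $x_n\cdots x_{2n-1}$, that become homotopic in $\tot_{n-1}$ of the cobar construction on $(0^n1^n,R)$.
\end{ex}

\appendix

\section{Useful facts about limits}

We include proofs of three standard lemmas, in the precise forms used above.

\begin{lem}\label{lem:split}
Let $Y^{-1}\to Y^\bullet$ be a split coaugmented cosimplicial object in a stable $\infty$-category, and let $W_n=\fib(Y^{-1}\to\tot_{n-1}Y^\bullet)$ for $n\geq0$. Then every $W_{n+1}\to W_n$ is null.
\end{lem}

\begin{proof}
After applying $\map(W_{n+1},-)$, it suffices to show that, for cosimplicial spectra, these maps vanish on homotopy groups. The cofiber of $W_{n+1}\to W_n$ is $\Lambda_n=\fib(\tot_nY^\bullet\to\tot_{n-1}Y^\bullet)$. The composites $\Lambda_n\to\Sigma W_{n+1}\to\Sigma\Lambda_{n+1}$ give the augmented normalized complex
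$$0\to\pi_*Y^{-1}\to\pi_*\Lambda_0\to\pi_*\Sigma\Lambda_1\to\cdots$$
of $\pi_*Y^\bullet$, which is exact because of the splitting.

We show by induction that $\pi_*W_n\to\pi_*\Lambda_n$ is injective. This holds for $n=0$. If it holds up to $n$, then the image of $\pi_*W_n$ is the group of coboundaries in $\pi_*\Lambda_n$, and $\pi_*\Sigma W_{n+1}$ is the quotient by this image. By exactness, the quotient injects into $\pi_*\Sigma\Lambda_{n+1}$.
\end{proof}

A morphism of towers of spectra $X_m\to X'_m$ is \emph{pro-zero on homotopy} if for each $m$ there is an $m'\geq m$ such that $\pi_*X_{m'}\to\pi_*X'_m$ is zero.

\begin{lem}\label{lem:milnor}
If $X_m\to X'_m$ and $X'_m\to X''_m$ are pro-zero on homotopy, then $\pi_*\lim_mX_m\to\pi_*\lim_mX''_m$ is zero.
\end{lem}

\begin{proof}
Both morphisms induce zero on $\lim\pi_*$ and on $\lim^1\pi_*$. In the Milnor exact sequences, the first therefore lands in the $\lim^1$ term, and the second kills that term.
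\end{proof}

\begin{lem}\label{lem:goblot}
Let $P$ be an $\aleph_d$-compact object of a compactly generated stable $\infty$-category, where $d\in\N$. Any composite of $d+1$ phantom morphisms induces zero on $[P,-]_*$.
\end{lem}

\begin{proof}
For $d=0$ this is the definition. For $d\geq1$, we may assume, up to retracts, that $P$ is a colimit of compact objects $P_\alpha$ over a directed set of cardinality at most $\aleph_{d-1}$. By Goblot's theorem \cite{goblot}, the functors $\lim^s$ over such a set vanish for $s>d$. The spectral sequence
$$\lim\nolimits^s_\alpha[P_\alpha,X]_t\Longrightarrow[P,X]_{t-s}$$
therefore converges completely, and gives a natural filtration of $[P,X]_*$ with $d+1$ layers. A phantom morphism induces zero on the $E_2$-term, and hence on each layer.
\end{proof}

\end{document}
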